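\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \normalparindent{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\def\rto{\rightarrow}
\def\SS{{\mathbb S}}
\def\PP{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\FF{{\mathcal F}}
\def\AC{{\mathcal A}}
\def\kk{{\mathbf k}}
\def\Com{{\mathcal C}om}
\def\As{{\mathcal A}s}
\def\Lie{{\mathcal L}ie}
\def\Pois{{\mathcal P}ois}
\def\GPois{{\mathcal{GP}}ois}
\def\Mag{{\mathcal M}ag}
\def\Gra{{\mathcal G}ra}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tor}{Tor}
\def\pf{\medskip\noindent{\sl Proof.} }
\def\epf{\hfill$\Box$\medskip}

\begin{document}
\title{Freeness theorems for Hopf operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

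\begin{abstract}
Let $\PP$ be a Hopf operad over a field $\kk$ of characteristic zero, with
$\PP(0)=\PP(1)=\kk$. We prove that, whenever $\PP$ is cocommutative, the
Shirshov--Witt theorem holds for its operad of primitive elements: subalgebras
of free $\Prim(\PP)$-algebras are free. This operad is also free as a
nonsymmetric operad. Over an algebraically closed field we show next that
$\PP$, cocommutative or not, either carries an associative product or is a
free operad in positive arities. When $\PP$ is spanned by an operad of sets,
its primitive operad is the free product of a free operad and of copies of the
Lie operad. Finally, the associative and Poisson operads are the only
cocommutative examples whose primitive operad is the Lie operad.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP$ be a connected Hopf operad, that is, an operad describing a class of
unital algebras which is closed under tensor products. Livernet and Patras
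\cite{LP} showed that $\PP$ is itself a twisted Hopf $\PP$-algebra, that its
primitive elements form a suboperad $Q$, and that the primitive part of a free
$\PP$-algebra is a free $Q$-algebra. Thus $Q$ is to $\PP$ what the Lie operad is
to the associative operad. The magmatic case, in which $Q$ describes Sabinin
algebras, was studied by Shestakov and Umirbaev \cite{SU}, Holtkamp \cite{Hol}
and P\'erez-Izquierdo \cite{PI}. Theorems of Poincar\'e--Birkhoff--Witt and
Cartier--Milnor--Moore type were placed in a general setting by Loday \cite{Lod}.

These results compare $Q$ with $\PP$, but they leave the structure of $Q$ open.
It is usually not finitely generated, and a presentation is known only in
special cases. Our aim is to show that the main freeness theorems of Lie theory
hold for $Q$ nevertheless, and that the identities of a Hopf operad are severely
constrained. We work in characteristic zero and assume $\PP(1)=\kk$, as is the
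case in all the examples of \cite{LP}.

We begin with the theorem of Shirshov and Witt \cite{Shi,Wit}, according to
which a subalgebra of a free Lie algebra is free. We prove that {\it for every
cocommutative connected Hopf operad, a subalgebra of a free $Q$-algebra is free}
(theorem \ref{T-SW}). Hopf subalgebras of free $\PP$-algebras are then free as
well. For Sabinin algebras this is a theorem of Chibrikov \cite{Chi}. The
property was long believed to be rare, and a general theorem accounting for it
was asked for by Hazewinkel \cite{Haz}. The strongest result so far is the
criterion of Dotsenko and Umirbaev \cite{DU}, built on \cite{Umi}. It applies to
operads which have Gr\"obner bases of a suitable shape, and it is checked one
presentation at a time. We use no presentation: the two freeness properties of
the derivative of $Q$ which underlie their criterion are deduced from the
coproduct of $\PP$. The same method shows that {\it $Q$ is always free as a
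nonsymmetric operad} (theorem \ref{T-ns}), which for the Lie operad is the
theorem of Salvatore and Tauraso \cite{ST}. An extension of the Shirshov--Witt
theorem in another direction, to noncocommutative associative Hopf algebras, is
given in \cite{YZ}.

We consider next the operad $\PP$ itself, over an algebraically closed field.
The Cartier--Milnor--Moore theorem of \cite{LP} concerns {\it multiplicative}
Hopf operads, those which receive a morphism from the associative operad. We
prove that {\it a connected Hopf operad is either multiplicative or free}
(theorem \ref{T-dichotomy}). So, as soon as a class of unital algebras with
tensor products satisfies one identity besides symmetries and unit laws, some
derived product is associative. For cosemisimple Hopf operads, and in particular
for operads of sets, associativity is the only identity which can occur (theorem
\ref{T-cosemisimple}). This is an operadic form of the modular decomposition of
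Gallai \cite{Gal,MR}, and it is related to Belousov's theorem on balanced
identities \cite{Bel}. We deduce the primitive operad of every connected operad
of sets: {\it it is a free product of Lie operads and of a free operad}, whose
generators are computed (theorem \ref{T-primsets}).

The last section returns to the two main examples of \cite{LP}. We show that an
antisymmetric binary operation of a connected Hopf operad generates either the
Lie operad or a free operad, and that the associative and Poisson operads are
the only cocommutative Hopf operads with $Q=\Lie$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compositions in a Hopf operad}

General references for this section are Livernet--Patras \cite{LP}, Fresse
\cite{Fr04} and Loday--Vallette \cite{LV}. The field $\kk$ has characteristic
zero. We view $\SS$-modules as functors on finite sets, and write
$\hat\otimes$ for their tensor product, $\circ$ for the plethysm and $I$ for the
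unit of the plethysm.

\subsection{Hopf operads and primitive elements}

\subsubsection{Definition}
In this article a {\sl Hopf operad} is an operad $\PP$ in counital coassociative
coalgebras such that $\PP(0)=\kk 1_0$, $\PP(1)=\kk 1_1$ and $\PP(2)\neq0$. The
last condition only excludes the operad which vanishes in all arities $\geq 2$.
The coproduct is written $\delta(p)=p_{(1)}\otimes p_{(2)}$, the counit is
$\epsilon$, and $\PP_+$ is the suboperad of operations of positive arity.

For $p\in\PP(S)$ and $T\subset S$, the {\sl restriction} $p|_T\in\PP(T)$ is
obtained by inserting $1_0$ in the inputs outside $T$. Restrictions are
morphisms of coalgebras. In particular
\begin{equation}\label{E-counit}
p|_\emptyset=\epsilon(p)1_0,\qquad p|_{\{a\}}=\epsilon(p)1_1 .
\end{equation}
For subsets $T_1,\ldots,T_m$ of $S$, {\sl not necessarily disjoint}, we put
$$\delta_{T_1,\ldots,T_m}(p)=p_{(1)}|_{T_1}\otimes\cdots\otimes p_{(m)}|_{T_m}.$$

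\subsubsection{Primitive elements}\label{S-prim}
The coproduct $\Delta:\PP\rto\PP\hat\otimes\PP$ of \cite{LP} is the sum of the
maps $\delta_{U,V}$ for $S=U\sqcup V$. For $S\neq\emptyset$, let $Q(S)$ be the
common kernel of those with $U,V\neq\emptyset$, and let $Q(\emptyset)=0$. We
recall from \cite[Sections 2 and 3]{LP} that $Q=\Prim(\PP)$ is a suboperad of
$\PP$, that the primitive part of a twisted Hopf $\PP$-algebra is a twisted
$Q$-algebra, that $\Prim(\PP\circ V)=Q\circ V$, and that $\Prim(\As)=\Lie$.
Applying $\epsilon\otimes\epsilon$ to $\delta_{U,V}$ shows that $\epsilon$
vanishes on $Q(n)$ for $n\geq2$.

\subsubsection{Examples}\label{S-examples}
An operad of sets $G$ with one element in arities $0$ and $1$, and with
$G(2)\neq\emptyset$, spans a Hopf operad $\kk G$ in which the elements of $G$ are
group-like. Such are $\Com$, $\As$, the operad $\Mag$ of unital magmas, and the
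operads of posets or of permutations under substitution. The Poisson operad
$\Pois$ is not of this form. Neither is Kontsevich's operad $\Gra$, which is
spanned by loopless multigraphs. There, a graph is inserted in a vertex by
reattaching the incident edges in all possible ways, and $\delta$ splits the set
of edges in two. The primitive operad of $\Gra$ is spanned by the connected
graphs; see \cite{AGKT} for the difficulty of presenting operads of this kind.

\medskip

The following form of the Poincar\'e--Birkhoff--Witt theorem is standard
(compare \cite{MM,Hol,PI,Lod}). By iterating a binary operation of counit $1$ and
averaging, we choose for each $r$ an $S_r$-invariant element $p_r\in\PP(r)$ with
$\epsilon(p_r)=1$.

\subsubsection{Lemma}\label{L-PBW}{\it Let $H$ be a connected cocommutative
twisted Hopf $\PP$-algebra. The map
$$\varphi:\Com\circ\Prim(H)\rto H,\qquad h_1\cdots h_r\mapsto p_r(h_1,\ldots,h_r)$$
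is bijective. In particular, if $\PP$ is cocommutative, then
$\PP\cong\Com\circ Q$ as right $Q$-modules.}

\pf Let $\overline\Delta^{[s]}$ be the reduced coproduct with $s$ factors. As
$\Delta$ is a morphism of $\PP$-algebras,
$\overline\Delta^{[s]}p_r(h_1,\ldots,h_r)$ is the sum of the elements
$\delta_{J_1,\ldots,J_s}(p_r)$, evaluated on the $h_i$, over the ordered
partitions of $\{1,\ldots,r\}$ into $s$ nonempty parts. This sum is zero for
$s>r$. For $s=r$ it is the symmetrization of $h_1\otimes\cdots\otimes h_r$, by
(\ref{E-counit}). Hence $\varphi$ is injective. If $\overline\Delta^{[r+1]}x=0$,
then $\overline\Delta^{[r]}x$ is a symmetric tensor of primitive elements, so
that $\overline\Delta^{[r]}(x-\varphi(y))=0$ for some $y$. Surjectivity follows
by induction on $r$.\epf

It follows that a morphism between two such Hopf algebras is bijective as soon
as it is bijective on primitive elements.

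\subsection{Retractions and hypertrees}

\subsubsection{Notation}
A subset $A\subset S$ is {\sl proper} if $2\leq|A|<|S|$. Two subsets are
{\sl compatible} if they are disjoint or if one contains the other. Otherwise
they {\sl overlap}. For $A\neq\emptyset$ let
$$\gamma_A:\PP(S/A)\otimes\PP(A)\rto\PP(S),\qquad u\otimes v\mapsto u\circ_Av$$
be the partial composition. Its image $\PP_A$ is a subcoalgebra of $\PP(S)$. We
write $Q_A$ for the image of $Q(S/A)\otimes Q(A)$. If $A$ is not proper, then
$\PP_A=\PP(S)$ and $Q_A=Q(S)$, by convention when $A$ is empty. The ambient set
$S$ will be clear from the context.

If $T/B$ denotes the image of $T$ in $S/B$, then
\begin{equation}\label{E-restriction}
(u\circ_Bv)|_T=\begin{cases}u|_{T/B}\circ_{B\cap T}v|_{B\cap T}&
{\rm if}\ B\cap T\neq\emptyset,\\ \epsilon(v)\,u|_T&{\rm otherwise.}\end{cases}
\end{equation}
For $a\in A$ we identify $S/A$ with $(S\setminus A)\cup\{a\}$, and we put
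$$\rho_{A,a}=\delta_{(S\setminus A)\cup\{a\},\,A},\qquad
e_{A,a}=\gamma_A\,\rho_{A,a}.$$

\subsubsection{Lemma}\label{L-retraction}{\it One has $\rho_{A,a}\gamma_A=\Id$.
Hence $\gamma_A$ is injective and $e_{A,a}$ is a projection onto $\PP_A$.
Moreover $\delta_{T_1,\ldots,T_m}(\PP_B)\subset\bigotimes_i\PP_{B\cap T_i}$ for all
subsets $B,T_1,\ldots,T_m$.}

\pf By (\ref{E-counit}) and (\ref{E-restriction}),
$$\rho_{A,a}(u\circ_Av)=\epsilon(v_{(1)})u_{(1)}\otimes\epsilon(u_{(2)})v_{(2)}
=u\otimes v.$$
The last assertion follows from (\ref{E-restriction}), since $\PP_B$ is a
subcoalgebra.\epf

\subsubsection{Definition}
A {\sl hypertree} on $S$ is a sequence $T=(T_1,\ldots,T_m)$ of nonempty subsets
covering $S$, such that each $T_j$ with $j\geq2$ meets $T_1\cup\cdots\cup T_{j-1}$
in exactly one point. It {\sl disconnects} a subset $B$ if $B=B'\sqcup B''$, with
$B'$ and $B''$ nonempty, in such a way that each $B\cap T_i$ lies in $B'$ or in
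$B''$.

\medskip

For instance $\rho_{A,a}$ is the map $\delta_T$ of a hypertree with two terms. In
$\Gra$, the map $\delta_T$ cuts a graph into its parts on the sets $T_i$ if each
edge lies within some $T_i$, and it gives zero otherwise. The next proposition
says that primitive operations always behave like connected graphs under these
maps. For $\Pois$, and sets $T_i$ with two elements, one recovers the pairing
between Lie monomials and graphs of \cite{Sin}.

\subsubsection{Proposition}\label{P-hypertree}{\it Let $\PP$ be cocommutative,
let $T$ be a hypertree on $S$ and let $B\subset S$. Then
\begin{itemize}
\item[i)] $\delta_T(Q(S))\subset\bigotimes_iQ(T_i)$;
\item[ii)] $\delta_T(Q_B)\subset\bigotimes_iQ_{B\cap T_i}$;
\item[iii)] $\delta_T(Q_B)=0$ if $T$ disconnects $B$.
\end{itemize}}

\pf We start with a remark. Let $v\in Q(B'\sqcup B'')$, with $B'$ and $B''$
nonempty, and let each of $C_1,\ldots,C_m$ be contained in $B'$ or in $B''$. By
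coassociativity and cocommutativity, $\delta_{C_1,\ldots,C_m}$ factors through
$\delta_{B',B''}$. Therefore
\begin{equation}\label{E-vanishing}
\delta_{C_1,\ldots,C_m}(v)=0.
\end{equation}

Since $\delta_T=(\delta_{T_1,\ldots,T_{m-1}}\otimes\Id)\,
\delta_{T_1\cup\cdots\cup T_{m-1},T_m}$, it is enough to prove i) for $m=2$. Let
$q\in Q(S)$ and $T_1=U\sqcup V$, with $U$ and $V$ nonempty. One of the two parts,
say $U$, is disjoint from $T_2$. Then (\ref{E-vanishing}), applied to
$S=U\sqcup(V\cup T_2)$, gives $(\delta_{U,V}\otimes\Id)\delta_T(q)=0$. The same
holds for the second factor, which proves i).

By i), $e_{B,b}$ sends $Q(S)$ into $Q_B$. Hence $Q(S)\cap\PP_B=Q_B$, for every
$S$ and $B$, and ii) follows from i) and lemma \ref{L-retraction}. Finally, by
(\ref{E-restriction}), $\delta_T(u\circ_Bv)$ depends linearly on
$\delta_{B\cap T_1,\ldots,B\cap T_m}(v)$, so that iii) follows from
(\ref{E-vanishing}).\epf

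\subsection{Free operads}\label{S-free}
A {\sl nested family} on $S$ is a set $\TT$ of pairwise compatible proper
subsets. For $|S|\geq2$ these families are the rooted trees with leaves $S$ and
without unary vertices, an inner edge being recorded by the set of leaves above
it. The free operad on an $\SS$-module $M$ with $M(0)=M(1)=0$ is thus
$$\FF(M)(S)=\bigoplus_{\TT}M(\TT),$$
where $M(\TT)$ is a tensor product over the vertices of the tree. We write
$x_\TT$ for the components of an element $x$, and $\FF_A$ for the sum of the
$M(\TT)$ with $A\in\TT$. Composition identifies $\FF_A$ with
$\FF(M)(S/A)\otimes\FF(M)(A)$. Free nonsymmetric operads have the same
description, with $S$ totally ordered and all subsets intervals.

Let $R$ be either $\PP_+$, or $Q$ with $\PP$ cocommutative. We regard it either
as an operad or as a nonsymmetric operad. For $|S|\geq 2$ let $M(S)$ be a
complement in $R(S)$ of the sum of the $R_A$ with $A$ proper, chosen equivariantly
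in the symmetric case. The resulting morphism $\pi:\FF(M)\rto R$ is surjective.

\subsubsection{Lemma}\label{L-induction}{\it Assume that $\pi$ is bijective in
arities $<|S|$. Let $A$ and $B$ be proper subsets of $S$, and let $a\in A$.
\begin{itemize}
\item[i)] The map $\pi:\FF_A\rto R_A$ is bijective. If $\pi(x)=0$, then
$x_\emptyset=0$.
\item[ii)] Let $C=A\cap B$, or $C=A\cup B$ if $a\in B$, or $C=B$ if
$A\cap B=\emptyset$. If $C$ is proper, then
$e_{A,a}(R_B)\subset\pi(\FF_A\cap\FF_C)$. In particular this inclusion holds for
$C=B$ whenever $B$ is compatible with $A$.
\end{itemize}}

\pf Assertion i) follows from the injectivity of $\gamma_A$ and from the choice
of $M$. Put $T=(S\setminus A)\cup\{a\}$. By lemma \ref{L-retraction} or
proposition \ref{P-hypertree}, one has
$\rho_{A,a}(R_B)\subset R_{B\cap T}\otimes R_{B\cap A}$. The second factor gives
ii) for $C=A\cap B$. The first factor gives the two other cases, in which $C$ is
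the preimage of $B\cap T$ under $S\rto S/A$.\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Shirshov--Witt theorem}

\subsection{The derivative of the primitive operad}

\subsubsection{Definition}
The {\sl derivative} of an operad $R$ is the $\SS$-module
$\partial R(S)=R(S\sqcup\{*\})$. Composition at the input $*$ makes it a twisted
associative algebra, and composition at the other inputs makes it a right
$R$-module. We provide $\partial\PP$ with the coproduct
\begin{equation}\label{E-coproduct}
p\mapsto\sum_{S=U\sqcup V}\delta_{U\cup\{*\},V\cup\{*\}}(p).
\end{equation}

\subsubsection{Lemma}\label{L-bialgebra}{\it The algebra $\partial\PP$ is a
twisted bialgebra. If $\PP$ is cocommutative, then $\partial Q$ is a
sub-bialgebra, and its coproduct is a morphism of right $Q$-modules.}

\pf The coproduct is coassociative because $\delta$ is, and counital by
(\ref{E-counit}). It is multiplicative by (\ref{E-restriction}), since both
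restrictions in (\ref{E-coproduct}) retain $*$. The pair
$(U\cup\{*\},V\cup\{*\})$ is a hypertree, so that $\partial Q$ is a subcoalgebra
by proposition \ref{P-hypertree}. Let $v\in Q(B)$ with $B\subset S$. In the
coproduct of $u\circ_Bv$, the terms for which $B$ meets both $U$ and $V$ vanish by
the same proposition. The remaining terms are obtained by inserting $v$ in the
coproduct of $u$.\epf

\subsubsection{Theorem}\label{T-derivative}{\it Let $\PP$ be a cocommutative Hopf
operad. Then $\partial Q$ is a free twisted associative algebra and a free right
$Q$-module.}

\pf {\sl The algebra structure.} For $S\neq\emptyset$, let $X(S)$ be an
equivariant complement in $\partial Q(S)$ of the sum of the $Q_B$ with $B$ proper
and $*\in B$. Then $X$ generates the algebra $\partial Q$. The component at $S$ of
the free twisted algebra on $X$ is the direct sum, over the flags
$$\Phi:\quad S\sqcup\{*\}=A_0\supsetneq A_1\supsetneq\cdots\supsetneq A_m=\{*\},$$
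of the spaces $X(\Phi)=\bigotimes_{j=1}^m X(A_{j-1}\setminus A_j)$. The image of
$X(\Phi)$ in $\partial Q(S)$ lies in every $Q_{A_j}$.

Given $\Phi$, choose $a_j\in A_j\setminus A_{j+1}$ for $1\leq j<m$, and put
$a_m=*$. The sets $T_j=(A_{j-1}\setminus A_j)\cup\{a_j\}$ form a hypertree $T$. We
let $a_j$ play the role of $*$ in $T_j$, and define
$$\theta_\Phi:\partial Q(S)\rto X(\Phi)$$
to be $\delta_T$ followed by the projection of each factor onto $X$. The
computation of lemma \ref{L-retraction} shows that $\theta_\Phi$ is a left inverse
of the product $X(\Phi)\rto\partial Q(S)$.

We claim that, if $*\in B$ and $\theta_\Phi(Q_B)\neq0$, then $B$ belongs to the
flag $\Phi$. Suppose that $B$ meets $A_{j-1}\setminus A_j$. Then $a_j\in B$, for
otherwise $T$ would disconnect $B$ into $B\setminus A_j$ and $B\cap A_j$. So
$B\cap T_j$ contains $a_j$ and another point. By proposition \ref{P-hypertree} ii)
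and the choice of $X$, it is not a proper subset of $T_j$, and hence
$T_j\subset B$. If $j<m$, then $B$ meets $A_j\setminus A_{j+1}$ at $a_j$, and the
argument can be repeated. Thus $B=A_{j-1}$ for the least such $j$, or $B=A_m$ if
there is none. This proves the claim.

Consequently $\theta_\Phi$ vanishes on the image of $X(\Phi')$ unless $\Phi'$ is a
subflag of $\Phi$. Suppose that a nonzero element $x=\sum x_\Phi$ is sent to zero
in $\partial Q(S)$, and take $\Phi$ minimal with $x_\Phi\neq0$. Applying
$\theta_\Phi$ gives $x_\Phi=0$, a contradiction.

\medskip

{\sl The module structure.} Let $Y(S)$ be an equivariant complement in
$\partial Q(S)$ of the sum of the $Q_B$ with $B\subset S$ and $|B|\geq2$. The map
$Y\circ Q\rto\partial Q$ is surjective. Its source, at $S$, is the direct sum over
the partitions $\lambda=\{S_1,\ldots,S_m\}$ of $S$ of the spaces
$$Y_\lambda=Y(\lambda)\otimes Q(S_1)\otimes\cdots\otimes Q(S_m).$$
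Choose $s_j\in S_j$ and put $T_0=\{*,s_1,\ldots,s_m\}$. Then
$T=(T_0,S_1,\ldots,S_m)$ is a hypertree. Let $\theta_\lambda$ be $\delta_T$ followed
by the projection of the first factor onto $Y$. It is a left inverse of
$Y_\lambda\rto\partial Q(S)$.

Let $B\subset S$ meet at least two blocks of $\lambda$. If $B$ meets some $S_j$
without containing $s_j$, then $T$ disconnects $B$. Otherwise $B\cap T_0$ has at
least two points and does not contain $*$. In both cases $\theta_\lambda(Q_B)=0$,
by proposition \ref{P-hypertree}. Hence $\theta_\lambda$ vanishes on the image of
$Y_{\lambda'}$ unless $\lambda'$ refines $\lambda$. We conclude as before, by taking
a finest partition among those which occur in a relation.\epf

\subsection{Subalgebras of free algebras}

\subsubsection{Enveloping algebras and differentials}
We use the following standard constructions \cite{Fr09}. The enveloping algebra
of a $Q$-algebra $H$ is the associative algebra $U(H)=\partial Q\circ_QH$. It is
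spanned by the operators $q(h_1,\ldots,h_n,*)$, and it acts on $H$. For a free
algebra $L=Q\circ V$ one has $U(L)=\partial Q\circ V$, and there is a unique
derivation
$$d:L\rto\Omega_L=U(L)\otimes V$$
such that $dv=1\otimes v$ for $v\in V$. If $V$ is positively graded, the Euler map
$E:\Omega_L\rto L$, given by $E(u\otimes v)=\deg(v)\,u\cdot v$, is $U(L)$-linear
and satisfies
\begin{equation}\label{E-Euler}
E(dx)=\deg(x)\,x
\end{equation}
for homogeneous $x$. These gradings are weights, and carry no signs.

\subsubsection{Theorem}\label{T-SW}{\it Let $\PP$ be a cocommutative Hopf operad
and let $Q=\Prim(\PP)$. Every subalgebra of a free $Q$-algebra is free.}

\medskip

The proof applies the argument of Umirbaev \cite{Umi,DU} to the structures
obtained above. We give it in full, as no finiteness assumption is made on $Q$.

\pf Let $L=Q\circ V$ with $V$ in degree one, and let $H\subset L$ be a subalgebra.
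Assume first that $H$ is graded.

By theorem \ref{T-derivative}, $U(L)$ is the tensor algebra on $X\circ V$. By the
same theorem, the morphism $U(H)\rto U(L)$ identifies with $Y\circ H\rto Y\circ L$,
so it is injective. By lemma \ref{L-bialgebra} it is a morphism of connected
graded Hopf algebras. Hence $U(L)$ is free as a left and as a right $U(H)$-module
\cite[Theorem 4.4]{MM}. The trivial right module $\kk$ has a free resolution of
length one over $U(L)$, and therefore also over $U(H)$. For a graded
$U(H)$-submodule $N$ of the free module $\Omega_L$ we obtain
$$\Tor_1^{U(H)}(\kk,N)=\Tor_2^{U(H)}(\kk,\Omega_L/N)=0,$$
so that $N$ is free.

Let $W$ be a graded complement in $H$ of the space $U(H)_+\cdot H$ of decomposable
elements. Consider
$$\theta:U(H)\otimes W\rto\Omega_L,\qquad u\otimes w\mapsto u\,dw,$$
and let $N$ be its image. The Euler map sends $N$ into $H$, and $U(H)_+N$ into the
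decomposable elements. By (\ref{E-Euler}), the surjection $W\rto N/U(H)_+N$ is
therefore bijective. As $N$ is free, $\theta$ is injective.

Now let $L'=Q\circ W$, graded by the degrees of $W$, and let $f:L'\rto H$ be the
natural surjection. Suppose that $r\neq0$ is a homogeneous element of its kernel,
of least degree $n$. The composite
$$L'\stackrel{d}{\longrightarrow}U(L')\otimes W\longrightarrow U(H)\otimes W
\stackrel{\theta}{\longrightarrow}\Omega_L$$
sends $x$ to $d(f(x))$, since both maps are derivations and they agree on $W$.
The map $U(L')\rto U(H)$ is bijective in degrees $<n$, because $f$ is. Hence the
middle arrow is bijective in degree $n$, and $dr=0$. Then $nr=0$ by
(\ref{E-Euler}), a contradiction. Thus $H$ is free on $W$.

For an arbitrary $H$, the components of highest degree of its elements span a
graded subalgebra of $L$, which is free on a graded space $W$. Lift a homogeneous
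basis of $W$ to $H$. The resulting morphism $Q\circ W\rto H$ respects the
filtrations by degree and is bijective on the associated graded spaces. It is
therefore an isomorphism.\epf

\subsubsection{Corollary}{\it Let $\PP$ be a cocommutative Hopf operad and let
$V$ be a vector space. Every Hopf $\PP$-subalgebra $K$ of $\PP\circ V$ is freely
generated by a space of primitive elements.}

\pf The algebra $\Prim(K)$ is a subalgebra of $Q\circ V$, so it is free on a
subspace $W$. The morphism $\PP\circ W\rto K$ is bijective on primitive elements,
and lemma \ref{L-PBW} applies.\epf

For $\PP=\As$ theorem \ref{T-SW} is the theorem of Shirshov and Witt, and for
$\PP=\Mag$ it is the theorem of Chibrikov. It applies equally to the operad of
connected graphs. When the spaces $\PP(n)$ are finite dimensional, it also implies
that the automorphisms of finitely generated free $Q$-algebras are tame, by a
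theorem of Lewin \cite[Theorem 4]{Lew}.

\subsection{The nonsymmetric operad of primitive elements}

\subsubsection{Theorem}\label{T-ns}{\it The primitive operad of a cocommutative
Hopf operad is free as a nonsymmetric operad.}

\pf We use the notation of \ref{S-free} in the nonsymmetric case, with $R=Q$, and
argue by induction on the arity. Suppose that $x\neq0$ and $\pi(x)=0$. Let
$c\geq1$ be the least cardinality of a family $\TT$ with $x_\TT\neq0$. Among the
families of cardinality $c$ which occur in $x$, choose $\TT_0$ and an interval
$A\in\TT_0$ such that $a=\min A$ is as small as possible.

Define $y^\TT\in\FF_A$ by $\pi(y^\TT)=e_{A,a}\pi(x_\TT)$. Then
$\sum_\TT y^\TT=0$ and $y^{\TT_0}=x_{\TT_0}$. To reach a contradiction, it is enough
to show that $\TT=\TT_0$ whenever $y^\TT$ has a nonzero component on $\TT_0$.

Let $\TT$ be such a family. Every $B\in\TT$ which overlaps $A$ contains $a$, since
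otherwise $\rho_{A,a}(Q_B)=0$ by proposition \ref{P-hypertree} iii). The members
of $\TT$ which do not contain $a$ are thus compatible with $A$, and they belong to
$\TT_0$ by lemma \ref{L-induction}. The other members, together with $\{a\}$ and
$S$, form a chain $\{a\}=B_0\subsetneq\cdots\subsetneq B_l=S$. By lemma
\ref{L-induction} again, all the proper subsets in the chain
$$\{a\}=B_0\cap A\subset\cdots\subset B_l\cap A=A=B_0\cup A\subset\cdots\subset
B_l\cup A=S$$
belong to $\TT_0$. Since $B_i$ is determined by $B_i\cap A$ and $B_i\cup A$, at
least $l$ of these inclusions are strict. So $\TT_0$ has at least as many members
containing $a$ as $\TT$ has. Hence $|\TT|\leq c$, and $|\TT|=c$.

An interval which overlaps $A$ and contains $a$ begins strictly before $a$. By the
choice of $a$, there is no such interval in $\TT$. All the members of $\TT$ are
therefore compatible with $A$ and belong to $\TT_0$, so that $\TT=\TT_0$.\epf

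%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Multiplicative Hopf operads and free operads}

From now on $\kk$ is algebraically closed. No cocommutativity is assumed in this
section.

\subsection{Associative products}

\subsubsection{Definition}
A {\sl multiplication} of $\PP$ is a group-like element $\mu\in\PP(2)$ such that
$\mu\circ_1\mu=\mu\circ_2\mu$. By (\ref{E-counit}) it has $1_0$ as a unit, so that it
amounts to a morphism of Hopf operads $\As\rto\PP$. Following \cite{LP}, we call
$\PP$ {\sl multiplicative} if it has a multiplication.

\subsubsection{Lemma}\label{L-Z}{\it Let
$K=\PP_{\{1,2\}}\cap\PP_{\{2,3\}}\subset\PP(3)$. There is a cocommutative subcoalgebra
$Z$ of $\PP(2)$ such that
$$z_{(1)}\circ_1z_{(2)}=z_{(1)}\circ_2z_{(2)}\qquad\mbox{for all}\ z\in Z,$$
and such that $K$ is the set of these elements. If $\PP$ is not multiplicative,
then $\PP_A\cap\PP_B=0$ whenever $A$ and $B$ overlap.}

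\pf The space $K$ is a subcoalgebra. By (\ref{E-restriction}), the restrictions to
$\{1,3\}$ and $\{2,3\}$ agree on $\PP_{\{1,2\}}$, and the restrictions to $\{1,2\}$
and $\{1,3\}$ agree on $\PP_{\{2,3\}}$. The three restrictions thus define a single
morphism of coalgebras $r:K\rto\PP(2)$. Let $Z$ be its image. For $c\in K$ and
$z=r(c)$ one has
$$\rho_{\{1,2\},1}(c)=(r\otimes r)\delta(c)=\delta(z)=\rho_{\{2,3\},2}(c).$$
Hence $c=z_{(1)}\circ_1z_{(2)}=z_{(1)}\circ_2z_{(2)}$, and $r:K\rto Z$ is bijective.

On $\PP_{\{1,2\}}$ the map $\rho_{\{1,2\},1}$ is the inverse of $\gamma_{\{1,2\}}$, so
it is a morphism of coalgebras. Therefore $\delta:Z\rto Z\otimes Z$ is a morphism
of coalgebras, that is,
\begin{equation}\label{E-EH}
z_{(1)(1)}\otimes z_{(2)(1)}\otimes z_{(1)(2)}\otimes z_{(2)(2)}=
z_{(1)(1)}\otimes z_{(1)(2)}\otimes z_{(2)(1)}\otimes z_{(2)(2)}.
\end{equation}
Applying $\epsilon$ to the first and last factors shows that $Z$ is cocommutative.

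If $Z\neq0$, it contains a group-like element, since $\kk$ is algebraically closed,
and this element is a multiplication. So $K=0$ when $\PP$ is not multiplicative.
Let $A$ and $B$ overlap, and restrict to three points taken in $A\setminus B$,
$A\cap B$ and $B\setminus A$. This restriction sends $\PP_A\cap\PP_B$ into $K$ and
preserves the counit. If $K=0$, the counit of the coalgebra $\PP_A\cap\PP_B$
vanishes, so this coalgebra is zero.\epf

\subsubsection{Theorem}\label{T-dichotomy}{\it Let $\PP$ be a Hopf operad. Exactly
one of the following holds: $\PP$ is multiplicative, or $\PP_+$ is a free operad.}

\pf A free operad contains no nonzero associative binary operation. Assume that
$\PP$ is not multiplicative. We use the notation of \ref{S-free} with $R=\PP_+$,
and argue by induction on $|S|$. Suppose that $x\neq0$ and $\pi(x)=0$. Choose
$\TT_0$ minimal for inclusion with $x_{\TT_0}\neq0$. It is not empty; choose
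$A\in\TT_0$ and $a\in A$.

For each $B$ overlapping $A$, lemma \ref{L-Z} provides a linear form $f_B$ on
$\PP(S)$ which equals $\epsilon$ on $\PP_A$ and vanishes on $\PP_B$. The operator
$$L_B=(f_B\otimes\Id)\delta$$
preserves every subcoalgebra of $\PP(S)$. It is the identity on $\PP_A$, and it is
zero on $\PP_B$. Let $e$ be the composite of all the $L_B$, in any order, followed
by $e_{A,a}$. Then $e$ is the identity on $\PP_A$, and for every proper subset $B$
$$e(\PP_B)\subset\pi(\FF_A\cap\FF_B).$$
Indeed the left side is zero if $B$ overlaps $A$, and lemma \ref{L-induction}
applies otherwise.

By minimality, every other family $\TT$ which occurs in $x$ has a member
$B\notin\TT_0$. Hence $e\pi(x_\TT)=\pi(y^\TT)$, where $y^\TT\in\FF_A$ has no
component on $\TT_0$. The element $x_{\TT_0}+\sum_{\TT\neq\TT_0}y^\TT$ of $\FF_A$ is
then nonzero, and its image is $e\pi(x)=0$. This contradicts the injectivity of
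$\pi$ on $\FF_A$.\epf

\subsubsection{Remark}
The proof does not use the coassociativity of $\delta$. It is needed only on $Z$,
where it follows from (\ref{E-EH}) by applying $\epsilon$ to the second factor. The
theorem thus applies to any natural tensor product of unital algebras for which
$\kk$ is a unit object. For example, the operads of unital Jordan algebras and of
unital alternative algebras are not free, and they contain no associative unital
binary operation. So they have no such tensor product. For quadratic operads with
one generator, related questions are studied in \cite{MaRe}.

\subsubsection{Example: operads of spaces}
The proof also holds, with Koszul signs, for nonnegatively graded Hopf operads.
One takes the forms $f_B$ of degree zero, and finds the group-like element in the
degree zero part of $Z$. Let $O$ be a topological operad such that $O(0)$ and
$O(1)$ are contractible and no element of $\pi_0O(2)$ is associative. Then
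$H_*(O;\kk)_+$ is a free operad. An equivariant choice of cycles representing its
generators shows that the operad $C_*(O;\kk)_+$ is formal.

\subsection{Cosemisimple Hopf operads}
A Hopf operad is {\sl cosemisimple} if every $\PP(n)$ is the sum of its simple
subcoalgebras. The cocommutative ones are the operads $\kk G$ of
\ref{S-examples}. We write $*$ for the free product, that is the coproduct, of
operads. The following lemma holds in any Hopf operad.

\subsubsection{Lemma}\label{L-overlap}{\it If $A$ and $B$ overlap, then
$\PP_A\cap\PP_B\subset\PP_C$ for each of the sets $C=A\cap B$, $A\setminus B$,
$B\setminus A$ and $A\cup B$.}

\pf Put $K=\PP_A\cap\PP_B$, $A'=A\setminus B$ and $W=S\setminus(A\cup B)$. Choose
$a\in A'$, $b\in B\setminus A$ and $c\in A\cap B$, and put $T=W\cup A'\cup\{b\}$.
Since $K$ is a subcoalgebra fixed by $e_{B,b}$,
$$K\subset\gamma_B(K|_T\otimes K|_B).$$
Since $K\subset\PP_A$, one has $K|_B\subset\PP_{A\cap B}$ and $K|_T\subset\PP_{A'}$.
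This gives the assertion for $A\cap B$ and $A\setminus B$, and by symmetry for
$B\setminus A$.

In the same way
$K|_T\subset\gamma_{A'}(K|_{W\cup\{a,b\}}\otimes\PP(A'))$. On $\PP_A$, the restrictions
to $W\cup\{a,b\}$ and to $W\cup\{c,b\}$ agree once $c$ is renamed $a$. The second one
sends $\PP_B$ into $\PP_{\{c,b\}}$. Hence $K|_{W\cup\{a,b\}}\subset\PP_{\{a,b\}}$. So $K$
lies in the span of the operations obtained from $\PP_{\{a,b\}}$ by inserting
$\PP(A')$ at $a$ and $\PP(B)$ at $b$. These belong to $\PP_{A\cup B}$.\epf

\subsubsection{Theorem}\label{T-cosemisimple}{\it Let $\PP$ be a cosemisimple Hopf
operad. Then
\begin{equation}\label{E-decomposition}
\PP_+\cong\As_+^{*\alpha}*\Com_+^{*\beta}*\FF(M),
\end{equation}
where $\alpha$ is the number of pairs of opposite noncommutative multiplications
and $\beta$ is the number of commutative multiplications. The $\SS$-module $M$ is
the sum of the simple subcoalgebras of arity $\geq2$ which lie in no $\PP_A$ with
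$A$ proper and are not spanned by a multiplication.}

\pf The cardinals $\alpha$ and $\beta$ may be infinite. Recall that a subcoalgebra
of $\PP(S)$ is the direct sum of the simple subcoalgebras which it contains, and
that a simple subcoalgebra of a sum of subcoalgebras lies in one of them.

Let $R$ be the right side of (\ref{E-decomposition}), and let $\pi:R\rto\PP_+$ be
the natural morphism. By the definition of $M$, it induces an isomorphism on
indecomposable operations. So it is surjective, and its kernel in $R(S)$ lies in
the sum of the $R_A$ with $A$ proper. Assume that $\pi$ is bijective in arities
$<|S|$. Since $\gamma_A$ is injective in $\PP$, the map $\pi:R_A\rto\PP_A$ has an
inverse $s_A$.

We claim that $s_A=s_B$ on $\PP_A\cap\PP_B$. If $A$ and $B$ are distinct and
compatible, then applying $e_{A,a}$ and lemma \ref{L-retraction} shows that
$\PP_A\cap\PP_B$ is spanned by composites along the tree $\{A,B\}$. These lift to
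$R_A\cap R_B$, and the claim follows. If $A$ and $B$ overlap and $|S|\geq4$, one of
the four sets $C$ of lemma \ref{L-overlap} is proper. It is compatible with $A$ and
with $B$, so that $s_A=s_C=s_B$ on $\PP_A\cap\PP_B$. If $|S|=3$, the coalgebra $Z$ of
lemma \ref{L-Z} is cocommutative and cosemisimple, so it is spanned by
multiplications. Then $\PP_{\{1,2\}}\cap\PP_{\{2,3\}}$ is spanned by elements
$\mu\circ_1\mu=\mu\circ_2\mu$, and these equalities hold in $R$. This proves the claim.

The maps $s_A$ therefore define a linear map $s$ on $\sum_A\PP_A$, one simple
subcoalgebra at a time. Since $s\pi$ is the identity on each $R_A$, the map $\pi$ is
injective on their sum.\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Presentations of primitive operads}

In this section $\PP$ is cocommutative.

\subsection{The homology of the primitive operad}

\subsubsection{Bar constructions}\label{S-bar}
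Let $R$ be an operad with $R(0)=0$ and $R(1)=\kk$, and let $N$ be a twisted
$R$-algebra with $N(0)=0$. We denote by $B(R)$ the bar construction of $R$, graded by
the number of vertices, and by $B(R,N)=B(R)\circ N$ the bar complex with
coefficients in $N$. Its homology is $H_*(R,N)$, and we put $H_*(R)=H_*(R,I)$ and
$\overline B(R,N)=B(R,N)/N$. We use the following standard facts
(\cite{Fr04}, \cite[Chapter 6]{LV}).
\begin{itemize}
\item[i)] The functor $B(R,-)$ preserves quasi-isomorphisms. Every $N$ has a
quasi-free resolution, and for a quasi-free algebra $N'$ the projection
$B(R,N')\rto I\circ_RN'$ is a quasi-isomorphism.
\item[ii)] The space $H_1(R)$ consists of the indecomposable operations. A morphism
of such operads which is bijective on $H_*$ is an isomorphism.
\item[iii)] For a free product, the natural map
$\bigoplus_j\overline B(R_j,N)\rto\overline B(*_jR_j,N)$ is a quasi-isomorphism. The
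homology of $\overline B(\FF(M),N)$ is $M\circ N$, in degree one.
\end{itemize}
In iii), the case of an arbitrary $N$ follows from the case $N=I$ by filtering by
the number of factors $N$.

The counit $\epsilon:\PP_+\rto\Com_+$ is a morphism of operads, so that $\Com_+$ is a
twisted $\PP_+$-algebra. By \ref{S-prim}, the inclusion $I\subset\Com_+$ is a morphism
of twisted $Q$-algebras.

\subsubsection{Proposition}\label{P-homology}{\it The induced map
$H_*(Q)\rto H_*(\PP_+,\Com_+)$ is an isomorphism, natural in $\PP$.}

\pf Let $N\rto I$ be a quasi-free resolution of twisted $Q$-algebras. By lemma
\ref{L-PBW}, the functor $\PP_+\circ_Q-$ is isomorphic to $\Com_+\circ-$ on underlying
complexes, so it preserves quasi-isomorphisms. Since $\epsilon(p_r)=1$, the counit
induces an isomorphism $\PP_+\circ_QI\cong\Com_+$ of twisted $\PP_+$-algebras. Hence
$\PP_+\circ_QN$ is a quasi-free resolution of $\Com_+$. By \ref{S-bar} i), the map of
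the proposition is induced by the isomorphism
$I\circ_QN\cong I\circ_{\PP_+}(\PP_+\circ_QN)$.\epf

\subsection{Operads of sets and free operads}

\subsubsection{Theorem}\label{T-primsets}{\it Let $\PP$ be spanned by an operad of
sets, with $\alpha$, $\beta$ and $M$ as in theorem \ref{T-cosemisimple}, or let $\PP$
be cocommutative and not multiplicative, with $\alpha=\beta=0$ and $\PP_+=\FF(M)$.
Then
$$\Prim(\PP)\cong\Lie^{*\alpha}*\FF(N).$$
The Lie brackets are the commutators of the multiplications, and the $\SS$-module
$N$ is given by an exact sequence
\begin{equation}\label{E-generators}
0\rto N\rto(M\circ\Com_+)\oplus\Com_{\geq2}^{\oplus(\alpha+\beta)}\rto\Com_{\geq2}\rto0.
\end{equation}}

\pf In both cases $\PP_+$ has the form (\ref{E-decomposition}), and the factors $\As_+$
and $\Com_+$ come from morphisms of Hopf operads. The complexes $B$ and $\overline B$
have the same homology in degrees $\geq2$. Apply \ref{S-bar} iii) with coefficients
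in $\Com_+$, and apply proposition \ref{P-homology} to $\PP$, to $\As$ and to $\Com$. As
$\Prim(\As)=\Lie$ and $\Prim(\Com)=I$, the commutators induce isomorphisms
\begin{equation}\label{E-higher}
H_i(\Lie)^{\oplus\alpha}\cong H_i(Q)\qquad(i\geq2).
\end{equation}

The $\alpha$ commutators are linearly independent in $Q(2)=H_1(Q)(2)$, since distinct
group-like elements are. Choose an equivariant complement $N$ of their span in
$H_1(Q)$, and lift it to $Q$. The morphism $\Lie^{*\alpha}*\FF(N)\rto Q$ is bijective on
$H_1$ by construction, and on the higher homology by (\ref{E-higher}) and
\ref{S-bar} iii). It is therefore an isomorphism.

For every cocommutative Hopf operad, proposition \ref{P-homology} gives an exact
sequence
$$0\rto H_1(Q)\rto H_1\overline B(\PP_+,\Com_+)\rto\Com_{\geq2}\rto0.$$
Here the middle term is a direct sum over the factors of (\ref{E-decomposition}). The
free factor contributes $M\circ\Com_+$. By the same sequence for $\Com$ and $\As$, a
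factor $\Com_+$ contributes $\Com_{\geq2}$, and a factor $\As_+$ contributes an extension
of $\Com_{\geq2}$ by the span of its commutator. Dividing by the commutators gives
(\ref{E-generators}).\epf

\subsubsection{Examples}
For two associative products with a common unit, one has $\alpha=2$, $\beta=0$ and
$M=0$. The primitive operad is generated by two Lie brackets and by one symmetric
operation in each arity $\geq2$, and the two Jacobi identities are its only
relations. For the operad of posets, $\alpha=\beta=1$ and $M$ is spanned by the prime
posets. For $\Mag$ one finds a free operad with $2^n-3$ generators in arity $n\geq2$,
which gives the dimensions $1,1,8,78$ in arities $1$ to $4$.

\subsubsection{Corollary}\label{C-fg}{\it Let $\PP$ be a cocommutative Hopf operad
whose primitive operad is finitely generated. Then the suboperad spanned by the
group-like elements of $\PP$ is $\Com$ or $\As$.}

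\pf Let $G$ be the operad of group-like elements. The cocommutative coalgebra $\PP(S)$
is the direct sum of its irreducible components, which are indexed by $G(S)$. Send an
element $p$ of the component of $g$ to $\epsilon(p)g$. This map is natural for
morphisms of coalgebras and compatible with tensor products, so it is a retraction of
Hopf operads $\PP\rto\kk G$. Hence $\Prim(\kk G)$ is a quotient of $Q$, and it is
finitely generated. If $M(r)\neq0$, then $(M\circ\Com_+)(n)$ has dimension at least $2$
for all $n>r$. The sequence (\ref{E-generators}) for $\kk G$ therefore forces $M=0$ and
$\alpha+\beta=1$.\epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The associative and Poisson operads}

Let $\AC$ be the free operad on one antisymmetric binary operation. For each variable
$x_i$, a monomial of $\AC(n)$ can be written, uniquely up to signs, as
$\ad u_1\cdots\ad u_k\,(x_i)$, where the $u_j$ are monomials. Thus $\partial\AC$ is the
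free twisted associative algebra on the operators $\ad u$. We make it a twisted
bialgebra by declaring these operators primitive. For $f\in\AC(n)$ we write
$f=F_i(x_i)$, with $F_i\in\partial\AC$.

The following lemma is equivalent to the classification of Jacobian polynomials by
Kolesnikov, Makar-Limanov and Shestakov \cite{KMS}. We include a short proof.

\subsection{Lemma}\label{L-Jacobian}{\it Let $f\in\AC(n)$ be nonzero, with $n\geq3$. If
every $F_i$ is primitive, then $n=3$ and $f$ is a multiple of the Jacobi expression.}

\pf Each $F_i$ is a Lie polynomial in the operators $\ad u$. Label the root of each
monomial by $0$. Monomials are then trivalent trees with a cyclic order at each vertex,
and reversing one of these orders changes the sign. So $S_{n+1}$ acts on $\AC(n)$. The
transposition $(0\,i)$ sends $\ad u_1\cdots\ad u_k\,(x_i)$ to
$(-1)^k\ad u_k\cdots\ad u_1\,(x_i)$, that is, it acts on $F_i$ by the antipode. Hence it
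sends $f$ to $-f$. These transpositions generate $S_{n+1}$, so that $f$ is alternating.

Among the monomials of $f$ and their variables, choose
$\ad u_1\cdots\ad u_k\,(x_i)$ with $k$ maximal. The component $F$ of $F_i$ in the letters
$\ad u_1,\ldots,\ad u_k$ is a nonzero multilinear Lie polynomial. It therefore contains,
for each $j$, a word ending with $\ad u_j$. If $u_j$ were not a variable, its variables
would have depth greater than $k$ in the corresponding monomial of $f$. So all the $u_j$
are variables, $k=n-1$, and $F$ is an alternating Lie polynomial. By the Jacobi
identity, such a polynomial has degree at most $2$. Hence $n=3$, and the alternating
elements of $\AC(3)$ are the multiples of the Jacobi expression.\epf

\subsection{Theorem}\label{T-bracket}{\it Let $\PP$ be a Hopf operad, and let $b\in\PP(2)$
be nonzero and antisymmetric. The suboperad generated by $b$ is either $\Lie$ or the
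free operad $\AC$.}

\pf One has $\epsilon(b)=0$, so that $b$ is primitive by (\ref{E-counit}). Let
$\psi:\AC\rto Q$ be the morphism defined by $b$. For $u\in Q(S)$, the element $b(u,*)$ is
primitive for the coproduct (\ref{E-coproduct}), since its component at $S=U\sqcup V$
depends linearly on $\delta_{U,V}(u)$. Hence $\psi$ induces a morphism of twisted
bialgebras $\partial\AC\rto\partial\PP$.

Suppose that the kernel of $\psi$ is nonzero, and let $f$ be a nonzero element of it, of
least arity $n\geq3$. The reduced coproduct of $F_i$ is annihilated by $\psi\otimes\psi$,
and it involves only operations of arity $<n$. So it vanishes. By lemma
\ref{L-Jacobian}, $b$ satisfies the Jacobi identity, and $\psi$ factors through $\Lie$.

Now $\partial\Lie$ is the free twisted associative algebra on the operators $\ad x_j$. The
same argument shows that a nonzero element $f$ of least arity $n\geq3$ in the kernel of
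$\Lie\rto Q$ has the form $[g_i,x_i]$ for every $i$, with $g_i$ a Lie polynomial. Every
word in the associative expansion of $f$ would then begin or end with $x_i$, for every
$i$. This is impossible for $n\geq3$.\epf

Let $\GPois$ be the operad of generic Poisson algebras \cite{KMS}. It is defined like
$\Pois$, by a unital commutative associative product $\mu$ and an antisymmetric
biderivation $b$, but without the Jacobi identity. Both are Hopf operads for
\begin{equation}\label{E-Poisson}
\delta(\mu)=\mu\otimes\mu,\qquad\delta(b)=b\otimes\mu+\mu\otimes b.
\end{equation}
One has $\Pois=\Com\circ\Lie$ and $\GPois=\Com\circ\AC$. By lemma \ref{L-PBW}, their
primitive operads are $\Lie$ and $\AC$; the first assertion is the final theorem of
\cite{LP}. We can now prove a converse.

\subsection{Theorem}{\it Let $\PP$ be a cocommutative Hopf operad whose primitive operad is
generated by one nonzero antisymmetric binary operation $b$. Then $\PP$ is isomorphic, as
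a Hopf operad, to $\As$, to $\Pois$ or to $\GPois$. In particular, $\As$ and $\Pois$ are the
only cocommutative Hopf operads whose primitive operad is $\Lie$.}

\pf By corollary \ref{C-fg}, the group-like elements span $\As$ or $\Com$. In the first case
$b$ is proportional to the commutator, since $Q(2)=\kk b$. The inclusion $\As\subset\PP$ is
then bijective on primitive elements, and it is an isomorphism by lemma \ref{L-PBW}.

In the second case, let $\mu(x,y)=xy$ be the commutative multiplication. Since $Q(2)$ is
the kernel of $\epsilon$, one has $\PP(2)=\kk\mu\oplus\kk b$. The counit axiom gives
$\delta(b)=b\otimes\mu+\mu\otimes b+t\,b\otimes b$ for a scalar $t$, and equivariance gives
$t=0$. So (\ref{E-Poisson}) holds. Consider
$$\ell=b(xy,z)-x\,b(y,z)-y\,b(x,z).$$
By (\ref{E-Poisson}), $\delta(\ell)=\ell\otimes xyz+xyz\otimes\ell$. The restriction of $\ell$
to any two variables is zero. Hence $\delta_{U,V}(\ell)=0$ for all subsets $U$ and $V$ with
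at most two elements, disjoint or not. In particular $\ell\in Q(3)$. As $\ell$ is symmetric
in $x$ and $y$, and $b$ generates $Q$, there is a scalar $s$ such that
$$\ell=s\,\bigl(b(x,b(y,z))+b(y,b(x,z))\bigr).$$
Applying $\delta_{\{x,z\},\{y,z\}}$ gives $0=2s\,b(x,z)\otimes b(y,z)$. Thus $\ell=0$, and $b$ is
a biderivation.

By theorem \ref{T-bracket}, $Q$ is $\Lie$ or $\AC$. We obtain accordingly a morphism of Hopf
operads $\Pois\rto\PP$ or $\GPois\rto\PP$ which is bijective on primitive elements. It is an
isomorphism by lemma \ref{L-PBW}.\epf

\end{document}
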